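\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{satz}{Satz}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{corollary}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[satz]{Remark}
\newtheorem*{example*}{Examples}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\coker}{coker}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\cA{\mathcal{A}}
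\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\fg{\mathfrak{g}}
\def\fq{\mathfrak{q}}
\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bG{\mathbb{G}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}

\begin{document}
\title{A criterion for the uniformization of $\cG$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which smooth affine group schemes with reductive generic fibre on a projective curve the uniformization theorem of Drinfeld--Simpson and Heinloth holds. The curve may be arbitrarily singular and, under a condition along the divisor that is removed, it may vary over an arbitrary base. For semisimple generic fibre the criterion is the finiteness of a local abelian group at every point. This is automatic for parahoric group schemes and in characteristic zero, but it fails in general. We also characterize uniformization in the \'etale topology by the vanishing of a coherent cohomology group.
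\end{abstract}
\maketitle

Extending a result of Beauville and Laszlo \cite{BL1}, Drinfeld and Simpson \cite{DS} showed that a torsor under a split semisimple group on a family of smooth projective curves becomes trivial on the complement of a section after a flat base change. Pappas and Rapoport \cite{PR2} conjectured the same for parahoric Bruhat--Tits group schemes with semisimple generic fibre on a smooth curve over a field. This conjecture is the main theorem of Heinloth's article (\cite{Hei} Theorem 1). Pappas and Rapoport also mention a version for varying curves, and one may ask which other group schemes have the same property.

In this article we give a necessary and sufficient condition for uniformization, which is also valid in families. We fix the following data over an arbitrary scheme $S$:
\begin{enumerate}
\item A proper flat morphism $C\to S$ of finite presentation with fibres of pure dimension one. The fibres may be singular, reducible or non-reduced.
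\item A relatively ample effective Cartier divisor $D\subset C$, flat over $S$. We put $U:=C-D$.
\item A smooth affine group scheme $\cG$ over $C$ which is reductive at the generic points of the fibres of $C\to S$. The other fibres of $\cG$ need not be connected.
\end{enumerate}
We say that \emph{uniformization holds} if for every $S$-scheme $S'$ and every $\cG$-torsor on $C_{S'}$ there is an fppf covering $S''\to S'$ such that the torsor is trivial on $U_{S''}$. If the covering can always be chosen \'etale, we say that \emph{\'etale uniformization holds}.

Let $s\colon\Spec k\to S$ be a geometric point. We write $X$ for the reduced curve underlying $C_s$ and $K$ for its ring of rational functions. We put $G:=\cG_K$ and let $\rho\colon\tilde G\to G$ be the simply connected covering of the derived group. For $y\in X(k)$ let $\cO_y$ be the complete local ring of $X$ and $K_y$ its total ring of fractions. The subgroup $\rho(\tilde G(K_y))$ contains all commutators of $G(K_y)$, so we obtain an abelian group
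$$\Phi_y:=G(K_y)\big/\rho(\tilde G(K_y))\cdot\cG(\cO_y).$$
If $G$ is semisimple, then $\Phi_y$ is a subquotient of the flat cohomology group $H^1(K_y,\ker\rho)$, so it is killed by the order of $\pi_1(G)$.

\begin{example*}
\begin{enumerate}
\item Suppose that $X$ is smooth at $y$ and that $\cG_{\cO_y}$ contains the connected N\'eron model $\cT$ of a maximal torus $T$ of a Borel subgroup. Parahoric group schemes have this property. Then $\Phi_y$ is a quotient of $T(K_y)/\cT(\cO_y)$ (see Section \ref{sec:groups}). So it is finitely generated, and it is finite if $G$ is semisimple.
\item If $G$ is semisimple and the order of $\pi_1(G)$ is invertible in $k$, then $H^1(K_y,\ker\rho)$ is finite. So $\Phi_y$ is finite for every model $\cG$ and every singularity of $X$.
\item Let $k$ have characteristic $p$ and let $\cO_y=k[[t]]$. Let $\cG$ be the smooth model of $\PGL_p$ for which $\cG(\cO_y)$ is the kernel of reduction modulo $t^2$. Its fibres are connected, and its torsors are $\PGL_p$-bundles with a level structure. The determinant gives
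$$\Phi_y\cong K_y^*/K_y^{*p}(1+t^2\cO_y)\cong \bZ/p\bZ\times k,$$
which is infinite.
\end{enumerate}
\end{example*}

In families some condition along $D$ is unavoidable, even for $\PGL_2$ in characteristic zero (Remark \ref{conic}). We call $\cG$ \emph{standard along $D$} if near every point of $D$, \'etale locally on $S$ and $C$, the pair $(C,\cG)$ is a base change of a pair $(C_0,\cG_0)$ of the following kind: $C_0$ is smooth of relative dimension one over an excellent regular scheme $S_0$ of dimension at most one, and $\cG_0$ is a smooth affine group scheme on $C_0$ which is parahoric on all geometric fibres of $C_0\to S_0$. This holds whenever $C$ is smooth and $\cG$ is reductive near $D$. It also holds, for every $D$, if $(C,\cG)$ is pulled back from a family of parahoric group schemes over an excellent Dedekind scheme. Wild ramification and mixed characteristic are allowed, and $D$ may cross the locus where $\cG$ is not reductive.

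Our main result is the following.

\begin{theorem}\label{semisimple}
Assume that $S$ is the spectrum of a field or that $\cG$ is standard along $D$. Assume that $G$ is semisimple for all $s$. Then uniformization holds if and only if $\Phi_y$ is finite for every geometric point $y$ of $U$.
\end{theorem}

By Example (1) this contains Heinloth's theorem and extends it to families. By Example (2) no condition on $\cG|_U$ is needed if the order of $\pi_1(G)$ is invertible. A note in the introduction of \cite{Hei} points out that the parahoric hypothesis can be weakened. Example (3) shows that it cannot be dropped.

For reductive groups there is also a global condition. If $X$ is reducible, the following notation is to be read component by component. Choose a Galois extension $L/K$ splitting $G$, with group $\Gamma$, and let $Y$ be the smooth projective curve with function field $L$. Put $\bar T:=G/G_{\mathrm{der}}$ and
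$$\Prym(G):=\big(X_*(\bar T_L)\otimes\Pic^0(Y)\big)^\Gamma .$$
Let $Z$ be the maximal split central torus of $G$, and let $Z(k):=X_*(Z)\otimes k^*\subset Z(K)$. Finally, let $\Sigma\subset U_s$ be the finite set of points at which $X$ is singular or $\cG$ is not reductive.

\begin{theorem}\label{reductive}
Assume that $S$ is the spectrum of a field or that $\cG$ is standard along $D$. The following are equivalent:
\begin{enumerate}
\item[(a)] Uniformization holds.
\item[(b)] For every geometric point $s$, every $\cG$-torsor on $C_s$ is trivial on $U_s$.
\item[(c)] For every geometric point $s$, the group $\Prym(G)$ is finite and the cokernel of $Z(k)\to\bigoplus_{y\in\Sigma}\Phi_y$ is finitely generated.
\end{enumerate}
\end{theorem}

The first condition in (c) is numerical. Let $X$ be irreducible of geometric genus $g$, put $M:=X_*(\bar T_L)\otimes\bQ$ and let $a(M)$ be the degree of its Artin conductor. Weil's formula (\cite{Ser} VI \S4) gives
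$$2\dim\Prym(G)=(2g-2)\dim M+2\dim M^\Gamma+a(M).$$
So for $g\geq2$ the condition says that $G$ is semisimple.

For the \'etale topology let $\fq$ be the cokernel of $\Lie(\tilde G)\to\Lie(G)$. Let $\cQ$ be the image of $\Lie(\cG)|_X$ in $\fq$. It is a torsion-free coherent sheaf on $X$.

\begin{theorem}\label{etale}
Assume that $D$ is \'etale over $S$ and that $\cG$ is reductive near $D$. Then \'etale uniformization holds if and only if $H^1(X,\cQ)=0$ for every geometric point $s$.
\end{theorem}

For smooth curves of genus at least two this happens exactly when $G$ is semisimple and the order of $\pi_1(G)$ is invertible (Corollary \ref{genus}). For simply connected groups much less is needed along $D$.

\begin{theorem}\label{simplyconnected}
Assume that $G$ is semisimple and simply connected for all $s$. Then \'etale uniformization holds in each of the following cases:
\begin{enumerate}
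\item At every geometric point $x$ of $D$, either the fibre $\cG_x$ is reductive, or $C_s$ is smooth and $\cG|_{C_s}$ is parahoric.
\item There is an open subset of $C$, dense in every fibre, over which $\cG$ is reductive and has a Borel subgroup.
\end{enumerate}
\end{theorem}

Consider now the relative version of the conjecture of Pappas and Rapoport. Here $C$ is smooth, $D$ is a section, and $\cG$ is parahoric and generically semisimple on every fibre. Theorems \ref{semisimple} and \ref{simplyconnected} prove it if $G$ is simply connected, if the section lies in the semisimple locus, or if $(C,\cG)$ comes from an excellent Dedekind base. We do not settle the remaining case, in which $G$ is not simply connected and $\cG$ is not standard along the section.

Let us compare with the work that followed \cite{Hei}. Belkale and Fakhruddin \cite{BF1,BF2} treat constant groups on families of singular curves; see also \cite{Sol} for nodal curves. For constant groups Theorem \ref{simplyconnected} is due to them. They also found that the type of the singularities matters when the characteristic divides the order of $\pi_1(G)$. Gille, Parimala and Suresh \cite{GPS} refine Heinloth's method over henselian bases, and Bruneaux and Scavia \cite{BrS} strengthen their results on Zariski local triviality. Halleck-Dub\'e (\cite{HD} Theorem 6.7) gives a relative uniformization theorem for semisimple group schemes in good characteristic. In these three articles the group scheme is reductive on all of $C$. Generic trivializations for smooth models of simply connected groups over a field occur in the work of Gaitsgory and Lurie, see \cite{Lur}.

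We take from \cite{Hei} and \cite{PR1} the idea of producing loops from unipotent subgroups, and from Harder \cite{Har} the use of strong approximation. The difference to \cite{Hei} is that we never lift torsors to a simply connected group scheme. Instead we count points over an uncountable field to find one flat family of torsors that is trivial on $U$, and we move this family through the moduli stack by loops defined over the base. This reduces the problem to the computation of an abelian class group on each geometric fibre.

\medskip
\noindent{\bf Notations:} Geometric points have values in arbitrary algebraically closed fields. Reductive groups are connected. Parahoric group schemes are those of \cite{BT} 5.2.6, so their fibres are connected. A lower index denotes base change. We write $\pi_1(G)$ for the cocharacter lattice of $G$ modulo the coroot lattice.

\section{Preliminaries on moduli stacks and loops}\label{sec:prel}

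In this section $\cG$ may be any smooth affine group scheme over $C$. The stack $\Bun_\cG$ of $\cG$-torsors on $C$ is algebraic and locally of finite presentation over $S$, with affine diagonal (\cite{HR} Theorem 1.3). It is smooth over $S$, because the obstructions to deforming a torsor lie in a second coherent cohomology group on a curve. The first order deformations of the trivial torsor on $C_s$ are given by $H^1(C_s,\Lie(\cG))$.

Call a morphism $V\to\Bun_\cG$ \emph{$U$-trivial} if $V$ is affine and locally of finite presentation over $S$, and the corresponding torsor is trivial on $U_V$. A point of $\Bun_\cG$ is \emph{good} if it lies in the image of a flat $U$-trivial morphism. It is \emph{very good} if it lies in the image of a smooth one.

\begin{lemma}\label{good}
\begin{enumerate}
\item Uniformization holds if and only if all points of $\Bun_\cG$ are good. \'Etale uniformization holds if and only if all points are very good.
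\item Let $R$ be a filtered colimit of flat finitely presented (resp.\ \'etale) algebras over an affine open subset of $S$. Then good (resp.\ very good) points of $\Bun_\cG\times_S\Spec R$ map to good (resp.\ very good) points of $\Bun_\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
If all points are good, the flat $U$-trivial morphisms cover $\Bun_\cG$, and we pull this covering back to $S'$. Smooth coverings can be refined by \'etale ones. For the converse apply uniformization to an atlas. In (2) the scheme $V$, the torsor and its trivialization descend to a finite stage. So do flatness and smoothness (\cite{EGA} IV 11.2.6 and 17.7.8).
\end{proof}

\begin{lemma}\label{constructible}
Let $S=\Spec k$ with $k$ algebraically closed, and let $V$ be an affine $k$-scheme of finite type. Let $\cP$ be a torsor on $U\times V$ and $\cP'$ a torsor on $U$. There are countably many affine $V$-schemes $W_n$ of finite type such that $\cP$ and $\cP'$ are isomorphic on $U\times W_n$, and such that every $v\in V(k)$ with $\cP_v\cong\cP'$ lifts to some $W_n(k)$.
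\end{lemma}
\begin{proof}
Embed $\Isom(\cP',\cP)$ as a closed subscheme of $\bA^N\times U\times V$, and write $\cO(U)$ as an increasing union of finite dimensional subspaces. The sections whose coordinates lie in the $n$-th subspace are parametrized by a closed subscheme $W_n$ of an affine space over $V$.
\end{proof}

Now let $S=\Spec R$ be local. Then $D$ has an affine neighbourhood on which it is defined by one equation $f$. For an $R$-algebra $R'$ let $A(R')$ be the coordinate ring of the completion of $C_{R'}$ along $D_{R'}$. A \emph{loop} over $\Spec R'$ is an element $g\in\cG(A(R')[1/f])$.

Let $\cP$ be a torsor on $C_{R'}$ with a section $\tau$ over $A(R')$. We write $\cP\cdot g$ for the torsor obtained by gluing $\cP|_{U_{R'}}$ to the trivial torsor over $A(R')$ by means of $\tau g$ (\cite{BL2}, \cite{BC} Lemma 2.2.11). This construction commutes with base change, and the isomorphism class of $\cP\cdot g$ depends only on the coset $g\,\cG(A(R'))$. Taking for $\cP$ the trivial torsor, a loop over an affine scheme $V$ of finite presentation over $S$ defines a $U$-trivial morphism $V\to\Bun_\cG$.

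Fix a geometric point $s\colon\Spec k\to S$ above the closed point, and put
$$O:=A(k),\qquad F:=O[1/f].$$
The subgroup $\cG(O)\subset\cG(F)$ is open for the $f$-adic topology. All torsors over $O$ are trivial. So two torsors on $C_s$ which are isomorphic on $U_s$ differ by an element of $\cG(F)$.

The \emph{values} of a loop over $V$ are its specializations at the $k$-points of $V_s$. They lie in $\cG(F)$. A \emph{full system of loops} is a countable collection of loops over affine spaces $V_i$ over $S$ whose values meet every coset in $\cG(F)/\cG(O)$.

\begin{proposition}\label{key}
Assume that $k$ is uncountable and that every torsor on $C_s$ is trivial on $U_s$.
\begin{enumerate}
\item If $R=k$, or if there is a full system of loops, then every torsor on $C_s$ is a good point of $\Bun_\cG$.
\item If there is a full system of loops for which one of the morphisms $V_{i,s}\to\Bun_{\cG,s}$ is smooth at some point, then every torsor on $C_s$ is very good.
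\end{enumerate}
\end{proposition}
\begin{proof}
We first find one good $k$-point above $s$. Choose a smooth morphism $W_0\to\Bun_{\cG,s}$ with $W_0$ affine and integral. Since $k$ is uncountable, $W_0(k)$ is not covered by countably many proper closed subsets.

Suppose that $R=k$. Apply Lemma \ref{constructible} to $W_0$ and the trivial torsor $\cP'$. One of the resulting schemes dominates $W_0$, so it is flat over a dense open subset of $W_0$. This gives a good point.

Suppose that we have a full system of loops. The schemes $V_{i,s}\times_{\Bun_{\cG,s}}W_0$ are of finite type, and by assumption they cover $W_0(k)$. One of them dominates $W_0$, so it is flat over $W_0$ at some point. Hence $V_{i,s}\to\Bun_{\cG,s}$ is flat at some $k$-point. By the fibrewise criterion and the openness of flatness (\cite{EGA} IV 11.3.10), the morphism $V_i\to\Bun_\cG$ is flat near this point, and its image is good. In case (2) the fibrewise criterion for smoothness gives a very good point.

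Let $\cP'$ be the torsor on $C_s$ just found, and let $V'\to\Bun_\cG$ be a flat (resp.\ smooth) $U$-trivial morphism with $\cP'$ in its image. Any torsor on $C_s$ is a fibre $\cP_w$ of a family $\cP$ given by a smooth morphism $W\to\Bun_\cG$ with $W$ affine. Replacing $W$ by the smooth covering $\Res_{D_W/W}(\cP|_{D_W})$, we may assume that $\cP$ has a section over $D_W$. We lift this section to the completion along $D_W$.

Both $\cP_w$ and $\cP'$ are trivial on $U_s$, so $\cP'\cong\cP_w\cdot g$ with $g\in\cG(F)$. We may assume that $g=\sigma(v)$ is a value of a loop $\sigma$ over an affine space $V$. (If $R=k$, take $V=\Spec k$.) The family $\cP\cdot\sigma$ defines a morphism $W\times_SV\to\Bun_\cG$ sending $(w,v)$ to $\cP'$. Put
$$W':=(W\times_SV)\times_{\Bun_\cG}V'.$$
This affine scheme is flat (resp.\ smooth) and of finite presentation over $W$, and its image contains $w$. On $U_{W'}$ the torsor $\cP$ is isomorphic to $\cP\cdot\sigma$, which is trivial there. Hence $\cP_w$ is good (resp.\ very good).
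\end{proof}

\section{Reminder on quasi-split groups}\label{sec:groups}

Let $k$ be algebraically closed, and let $E$ be either $k((t))$ or the function field of a curve over $k$. By the theorem of Steinberg and Borel--Springer (\cite{St1}, \cite{BS} 8.6) we have $H^1(E,H)=1$ for all reductive groups $H$ over $E$, and all such groups are quasi-split. If a torus $T$ over $E$ splits over a finite Galois extension $E'$, then the norm
\begin{equation}\label{norm}
\Nm\colon X_*(T_{E'})\otimes E'^*=T(E')\to T(E)
\end{equation}
is surjective, because the kernel of $\Res_{E'/E}T_{E'}\to T$ is a torus.

Next let $E$ be any Artinian ring with infinite residue fields. Let $G$ be a reductive group over $E$ with opposite Borel subgroups $TN^+$ and $TN^-$, and let $\tilde T\subset\tilde G$ be the preimage of $T$. Denote by $G(E)^+$ the subgroup generated by $N^+(E)$ and $N^-(E)$. Denote by $\fg^+$ the image of $\Lie(\tilde G)$ in $\fg:=\Lie(G)$, and put $\fq:=\fg/\fg^+$. The following facts are well known, compare \cite{GPS} Section 3.

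\begin{lemma}\label{plus}
\begin{enumerate}
\item The submodules $\Ad(g)\Lie(N^\pm)$ with $g\in G(E)^+$ span $\fg^+$.
\item We have $G(E)^+=\rho(\tilde G(E))$.
\item If $E$ is a field, then $G(E)/G(E)^+=T(E)/\rho(\tilde T(E))$, and $G$ acts trivially on $\fq$. If moreover $T$ is split, then $\fq=\pi_1(G)\otimes E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) we may assume that $G=\tilde G$. Over a field, (2) is \cite{St2} Lemma 64. Then $G(E)^+$ is Zariski dense, so the span in (1) is $G$-stable and hence an ideal. Over an algebraic closure it contains the root spaces, so it contains the differentials of the coroots. These span $\Lie(T)$ because $G$ is simply connected. This proves (1) for fields, and the general case follows by Nakayama's lemma.

By (1), a suitable product map $\prod_j g_jN^\pm g_j^{-1}\to G$ with $g_j\in G(E)^+$ is smooth along the identity section. So $G(E)^+$ contains the kernel of $G(E)\to G(E_{\mathrm{red}})$. This gives (2) in general.

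The first claim of (3) follows from (2) and the Bruhat decomposition. The second holds because the commutator map $G\times G\to G$ lifts to $\tilde G$. The third follows from the root decomposition.
\end{proof}

We also need to lift tori. Let $\cG$ be a smooth affine group scheme over a henselian local ring. Every homomorphism from $\bG_m^r$ to the closed fibre lifts to $\cG$, and any two lifts are conjugate (\cite{SGA3} XI 4.2 and 5.2). A parahoric group scheme over $k[[t]]$ contains a split torus $\cA$ with the following properties (\cite{BT} 4.6 and 5.2). Its special fibre is a maximal torus, and its generic fibre is a maximal split torus. Its centralizer $\cT$ is the connected N\'eron model of a maximal torus $T$ of a Borel subgroup. By conjugacy, \emph{every} lift of a maximal torus of the special fibre has these properties.

By the N\'eron mapping property, the norm \eqref{norm} sends units into $\cT(k[[t]])$. So if $\varpi$ is a uniformizer of $E'$, then
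\begin{equation}\label{kottwitz}
X_*(T_{E'})\to T(k((t)))/\cT(k[[t]]),\qquad \mu\mapsto\Nm(\mu(\varpi))
\end{equation}
is surjective. Together with Lemma \ref{plus} this justifies Example (1).

\section{Torsors on a geometric fibre}\label{sec:fibre}

In this section we fix a geometric point $s$ and use the notation of the introduction. Since $U_s$ is affine and $\cG$ is smooth, a torsor is trivial on $U_s$ if and only if it is trivial on the reduced curve $X-D$. By abuse of notation we write $U$ for $X-D$ in this section.

Every torsor on $U$ is generically trivial, so it extends to $X$. It then lifts to $C_s$, because the obstructions vanish on a curve. Thus condition (b) of Theorem \ref{reductive} at $s$ says that $H^1(U,\cG)$ is trivial.

Choose opposite Borel subgroups $TN^\pm$ of $G$ and define
$$\Cl:=\coker\Big(T(K)\to\bigoplus_{y\in U(k)}\Phi_y\Big).$$

\begin{lemma}\label{classgroup}
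There is a bijection of pointed sets $H^1(U,\cG)\cong\Cl$.
\end{lemma}
\begin{proof}
Let $\mathbf A$ be the restricted product of the $K_y$ for $y\in U(k)$, and let $\mathbf K:=\prod_y\cG(\cO_y)$. This is an open subgroup of $G(\mathbf A)$. Torsors are trivial over $K$ and over every $\cO_y$, so gluing gives $H^1(U,\cG)=G(K)\backslash G(\mathbf A)/\mathbf K$.

As $U$ is affine, $K$ is dense in $\mathbf A$. The groups $N^\pm$ are affine spaces, so $N^\pm(K)$ is dense in $N^\pm(\mathbf A)$. Therefore the closure of $G(K)$ contains the normal subgroup $\mathbf M:=\bigoplus_yG(K_y)^+$. For $m\in\mathbf M$ and $g\in G(\mathbf A)$ the open set $mg\mathbf Kg^{-1}$ meets $G(K)$, so $mg$ and $g$ lie in the same double coset. Now $G(\mathbf A)/\mathbf M\mathbf K=\bigoplus_y\Phi_y$, and by Lemma \ref{plus} the groups $G(K)$ and $T(K)$ have the same image in this quotient.
\end{proof}

The extension $L$ splits $T$. Choose a dense open subset $U^\circ\subset U-\Sigma$ on which $C_s$ is smooth, over which $T$ and $TN^\pm$ extend to a maximal torus and opposite Borel subgroups of $\cG$, and over which $Y\to X$ is \'etale. Let $Y^\circ\subset Y$ be its preimage. For $y\in U^\circ(k)$ the group $\cG(\cO_y)$ is generated by the $\cO_y$-points of the big cell, so
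\begin{equation}\label{unram}
\Phi_y=T(K_y)/\rho(\tilde T(K_y))\,T(\cO_y)\cong\pi_1(G).
\end{equation}

Let $Y_i$ be a connected component of $Y$, with function field $L_i$, and let $\mu$ be a cocharacter of $T$ over $L_i$. For $z\in Y_i^\circ(k)$ let $\varpi_z$ be the id\`ele given by a uniformizer at $z$. We denote by $c_\mu(z)\in\Cl$ the class of $\Nm(\mu(\varpi_z))$.

The differences $c_\mu(z)-c_\mu(z')$ come from an algebraic family. Indeed, push the line bundle $\cO(z'-z)$ forward along $\Nm\circ\mu\colon\Res_{Y_i^\circ/U^\circ}\bG_m\to T\subset\cG$. The resulting torsor is trivialized away from the images of $z$ and $z'$, so we can extend it by the trivial torsor. This gives a family $\cP_\mu$ of torsors on $C_s$, parametrized by $Y_i^\circ\times Y_i^\circ$. It is trivial along the diagonal, and its class at $(z,z')$ is $c_\mu(z)-c_\mu(z')$.

\begin{lemma}\label{constant}
If each $c_\mu$ is constant on a non-empty open subset of its domain $Y_i^\circ$, then $\Cl=0$.
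\end{lemma}
\begin{proof}
Let $Y_{i,U}\subsetneq Y_i$ be the preimage of $U$. By Lemma \ref{plus} and \eqref{norm}, the classes of the elements $\Nm(\mu(a))$, for all $i$ and $\mu$ and all id\`eles $a$ of $Y_{i,U}$, generate $\Cl$. Such a class does not change if we multiply $a$ by an element of $L_i^*$, by units at the points of $Y_i^\circ$, or by units sufficiently close to $1$ at the other points.

Let $c_\mu$ be constant on the non-empty open subset $Y'\subset Y_i^\circ$. By weak approximation we can multiply $a$ by an element of $L_i^*$ so that $a$ is close to $1$ at the finitely many points of $Y_{i,U}-Y'$. We can prescribe the valuations of this element at the points of $Y_i-Y_{i,U}$ at the same time, so we can also arrange that $a$ has degree $0$. The class of $\Nm(\mu(a))$ is then $\sum_{z\in Y'}v_z(a)\,c_\mu(z)=0$.
\end{proof}

\begin{proposition}\label{points}
If $\Cl=0$, then condition (c) of Theorem \ref{reductive} holds at $s$. If $k$ is uncountable, the converse is also true.
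\end{proposition}
\begin{proof}
For a torus $H$ over $K$ which splits over $L$, put
$$\Div(H):=\big(X_*(H_L)\otimes\Div(Y^\circ)\big)^\Gamma,\qquad\Cl(H):=\Div(H)/\ddiv H(K).$$
As before, this is read component by component. Let $\Theta\subset T(K)$ be the group of elements whose divisor lies in the subgroup $\Div(\tilde T)\subset\Div(T)$. By \eqref{unram} there is an exact sequence
\begin{equation}\label{sequence}
\Theta\to\bigoplus_{y\in U-U^\circ}\Phi_y\to\Cl\to\coker\big(\Cl(\tilde T)\to\Cl(T)\big)\to0.
\end{equation}

\emph{Step 1: The last term vanishes if and only if $\Prym(G)$ is finite.}
The group $\Gamma$ acts freely on $Y^\circ$, and $J:=\Pic^0(Y)$ surjects onto $\Pic(Y^\circ)$. So the norm gives a surjection $X_*(H_L)\otimes J\to\Cl(H)$. Hence $\Cl(H)$ is divisible, and surjections of tori induce surjections on these groups. Apply this to $T\to\bar T$ and to an isogeny $\tilde T\times\bar T\to T$ extending $\rho$. We find that the last term of \eqref{sequence} vanishes if and only if $\Cl(\bar T)=0$.

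Suppose that $\Prym(G)$ has finite order $m$, and let $\delta\in X_*(\bar T_L)\otimes\Div^0(Y)$. Then $m\Nm\delta=\ddiv(u)$ with $u\in\bar T(L)$, so $m|\Gamma|\Nm\delta=\ddiv(\Nm u)$. Thus the divisible group $\Cl(\bar T)$ is killed by $m|\Gamma|$, and it vanishes.

Conversely suppose that $\Cl(\bar T)=0$. Then the divisible group $\Nm(X_*(\bar T_L)\otimes J)$ lies in the kernel of the map to $X_*(\bar T_L)\otimes\Pic(Y^\circ)$. This kernel is finitely generated, so the divisible group is zero. Hence $\Prym(G)$ is killed by $|\Gamma|$, and it is finite.

\emph{Step 2: The group $\Theta/\rho(\tilde T(K))Z(k)$ is finitely generated.}
Taking divisors defines a map $\Theta\to\Cl(\tilde T)$. Choose a homomorphism $T\to\tilde T$ whose composition with $\rho$ is multiplication by some $n>0$ on $\tilde T$. It shows that the image of $\Theta$ is killed by $n$. The simple coroots form a basis of $X_*(\tilde T_L)$ permuted by $\Gamma$, so $\Cl(\tilde T)$ is the Picard group of a smooth affine curve. This is the quotient of the group of points of an abelian variety by a finitely generated subgroup, so its $n$-torsion is finite.

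The kernel of $\Theta\to\Cl(\tilde T)$ is $\rho(\tilde T(K))\,T(U^\circ)$. The group $T(U^\circ)$ is finitely generated modulo the constants $(X_*(T_L)\otimes k^*)^\Gamma$. These contain $X_*(T_L)^\Gamma\otimes k^*$ with finite index. The latter group is generated by $Z(k)$ and the image of $X_*(\tilde T_L)^\Gamma\otimes k^*$. This completes Step 2.

\emph{Step 3: Conclusion.}
For $y\notin\Sigma$ the group $\Phi_y$ is finitely generated. So by Step 2 the second condition in (c) says that the cokernel of the first map in \eqref{sequence} is finitely generated. Together with Step 1 this shows that $\Cl=0$ implies (c), and that (c) implies that $\Cl$ is countable.

Assume that $\Cl$ is countable and $k$ is not. Apply Lemma \ref{constructible} to $\cP_\mu$ with $z'$ fixed. It shows that $Y_i^\circ(k)$ is a countable union of constructible subsets on which $c_\mu$ is constant. One of these is infinite, so it is a non-empty open subset. By Lemma \ref{constant} we get $\Cl=0$.
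\end{proof}

\section{Unipotent loops and the case of simply connected groups}\label{sec:words}

Let $S=\Spec R$ be strictly henselian, and let $s$ be a geometric point above the closed point. The ring $A:=A(R)$ is a product of strictly henselian local rings $A_x$, one for each $x\in D_s$. The ring $F$ is Artinian with infinite residue fields, and $\cG_F$ is reductive.

\begin{lemma}\label{param}
Assume that condition (1) of Theorem \ref{simplyconnected} holds at the points of $D_s$, or that condition (2) holds. Here $G$ may be any reductive group. Then there are opposite Borel subgroups of $\cG_F$, with unipotent radicals $N^\pm$, and morphisms $\nu^\pm\colon\bA^n_A\to\cG_A$ with $\nu^\pm(0)=1$, such that over $F$ these give morphisms $\bA^n_F\to N^\pm$ admitting sections that send $1$ to $0$.
\end{lemma}
\begin{proof}
A cocharacter $\lambda$ of a smooth affine group scheme over a ring $B$ defines a smooth closed subgroup $N(\lambda)$, consisting of the elements which $\lambda$ contracts to the identity (\cite{Con} Theorem 4.1.7). Its coordinate ring is positively graded, with $B$ in degree $0$. If $I$ is the augmentation ideal, a graded splitting of $I\to I/I^2$ identifies this ring with $\Sym(I/I^2)$. So as a pointed scheme $N(\lambda)$ is a vector bundle over $B$, and therefore a retract of an affine space. If the group is reductive and the centralizer of $\lambda$ is a torus, then $N(\lambda)$ and $N(-\lambda)$ are the unipotent radicals of opposite Borel subgroups.

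In case (1) we treat each $A_x$ separately. A maximal torus of the closed fibre of $\cG_{A_x}$ is split, and we lift it to $A_x$. Over the corresponding factor of $F$ the lift is a maximal torus if $\cG_x$ is reductive. In the parahoric case it is a maximal split torus of a quasi-split group, by Section \ref{sec:groups}. In both cases a general cocharacter $\lambda$ of the lift has a torus as its centralizer over this factor, and we use $N(\pm\lambda)$.

In case (2) let $\Spec B$ be an affine neighbourhood of $D$. It contains the generic points of the closed fibre of $C$. Over the semilocal ring at these points the Borel subgroup contains a maximal torus (\cite{SGA3} XXVI 2.3), and we let $\lambda$ be the sum of the positive coroots. This gives $\nu^\pm$ over $B[1/h]$, for an element $h$ which is invertible at these points and hence in $F$.

Present $\cO(\cG_B)$ by finitely many generators vanishing on the identity section and finitely many relations. The images of the generators under $\nu^\pm$ are polynomials without constant term. After multiplying the coordinates of $\bA^n$ by a high power of $h$, they lift to polynomials over $B$ without constant term. The relations then give polynomials without constant term which are killed by a power of $h$, so they vanish after a second such rescaling. Thus the rescaled $\nu^\pm$ are defined over $B$.
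\end{proof}

Fix such morphisms $\nu^\pm$, and choose elements $e_i\in A$ lifting an $R$-basis of $A/fA$. The \emph{Laurent polynomials} $\sum_{|j|\le m}\sum_ia_{ij}e_if^j$ with $a_{ij}\in k$ are dense in $F$. A \emph{word} is a finite product of loops of the form $\nu^\pm(q)$ and their inverses, where each $q$ is a vector of Laurent polynomials, and all coefficients $a_{ij}$ occurring in the product are independent variables. There are countably many words, and each is a loop over an affine space over $S$. Their values form a dense subgroup $H$ of $\cG(F)^+$.

Recall that for a coherent sheaf $\cK$ on $C_s$ there is a surjective boundary map $\cK\otimes F\to H^1(C_s,\cK)$, because $U_s$ is affine. It vanishes on the image of $\cK\otimes O$. If a loop $\sigma$ over $V$ has the value $1$ at $v$, then the differential of $V_s\to\Bun_{\cG,s}$ at $v$ is the composition of $d\sigma\colon T_vV_s\to\Lie(\cG_F)$ with the boundary map.

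\begin{lemma}\label{tangent}
There are a word $\sigma$ over $V$ and a point $v\in V_s(k)$ with $\sigma(v)=1$, such that the image of $T_vV_s$ in $H^1(C_s,\Lie(\cG))$ contains the image of $\fg^+\subset\Lie(\cG_F)$.
\end{lemma}
\begin{proof}
Submodules of finite free $F$-modules are closed. So by Lemma \ref{plus} the modules $\Ad(h)\Lie(N^\pm)$ with $h\in H$ span $\fg^+$. Hence the elements $\Ad(h)\,d\nu^\pm(q)$, with $h\in H$ and $q$ a vector of Laurent polynomials, span a dense $k$-subspace of $\fg^+$. The boundary map has an open kernel and a finite dimensional target. So finitely many such elements, with $h=h_1,\dots,h_r$, span the image of $\fg^+$.

Take the word $\prod_jh_j\nu^\pm(q_j)h_j^{-1}$, in which the $q_j$ have sufficiently large degree and the factors $h_j^{\pm1}$ are replaced by words having these values. Let $v$ be a point where these values are attained and all $q_j$ vanish.
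\end{proof}

\begin{proof}[Proof of Theorem \ref{simplyconnected}]
Represent a given point of $\Bun_\cG$ by a torsor on $C_s$, where $s$ has values in an uncountable field $k$. By Lemma \ref{good} we must show that it is very good, and we may replace $S$ by its strict henselization at $s$.

All groups $\Phi_y$ vanish, so by Lemma \ref{classgroup} every torsor is trivial on $U_s$. By Lemma \ref{plus} we have $\cG(F)^+=\cG(F)$, so the words form a full system of loops. Since $\fg^+=\Lie(\cG_F)$, Lemma \ref{tangent} gives a word for which $V_s\to\Bun_{\cG,s}$ is smooth at some point. Now apply Proposition \ref{key} (2).
\end{proof}

\section{The case of reductive groups}

If $G$ is not simply connected, words do not reach all of $\cG(F)/\cG(O)$. At a point where $\cG$ is reductive the missing loops are given by cocharacters. At a parahoric point we obtain them from the affine Grassmannian of a torus. Over a field such sections were used by Zhu \cite{Zhu} and Richarz \cite{Ric}. We have to extend them over a surface.

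\begin{lemma}\label{components}
Let $(C_0,\cG_0)$ be a pair over $S_0$ as in the introduction. Let $x\in C_0(k)$ be a geometric point with $k$ uncountable, and let $R_0$ be the strict henselization of $C_0$ at $x$. There are a finite flat local $R_0$-algebra $R_1$ and countably many loops over $\Spec R_1$, taken along the tautological section of $C_0\times_{S_0}\Spec R_1$, whose specializations at $x$ represent all elements of $\Phi_x$.
\end{lemma}
\begin{proof}
We may replace $C_0$ by a connected affine \'etale neighbourhood of $x$ which has an \'etale coordinate $t$, and over which a maximal torus of $\cG_{0,x}$ lifts to a split torus. The centralizer $\cT$ of this torus is smooth and affine with connected fibres. By Section \ref{sec:groups} its restriction to $\cO_x$ is the connected N\'eron model of a maximal torus $T$ of a Borel subgroup over $K_x$. By Lemma \ref{plus} it suffices to represent all elements of $T(K_x)/\cT(\cO_x)$.

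Let $\Gr_\cT\to C_0$ be the affine Grassmannian. Over a point $z$ of $C_0$ it classifies $\cT$-torsors on the completion along the graph of $z$, trivialized off the graph. The scheme $C_0$ is excellent and regular of dimension at most two, so $\cT$ embeds into some $\GL_n$ with quasi-affine quotient (\cite{PZ} Corollary 11.7). Therefore $\Gr_\cT$ is an increasing union of closed subschemes which are separated and of finite type over $C_0$ (see the proof of \cite{Hei} Proposition 2). The set of its $k$-points over $x$ is $T(K_x)/\cT(\cO_x)$, which is countable by \eqref{kottwitz}.

The group $\cT$ is a torus over an open subset $C_0^\circ$ containing the image of $\Spec K_x$ (\cite{SGA3} XIX 2.6). Choose a connected finite \'etale Galois covering $C_1^\circ\to C_0^\circ$ splitting it (\cite{SGA3} X 5.16), and let $C_1$ be the normalization of $C_0$ in $C_1^\circ$. It is normal of dimension at most two, hence Cohen--Macaulay, hence finite and flat over $C_0$.

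Each cocharacter $\mu$ of $\cT$ over $C_1^\circ$ defines a morphism
$$\gamma_\mu\colon C_1^\circ\to\Gr_\cT,\qquad z\mapsto\mu(t-t(z)).$$
Let $C_\mu\subset C_1\times_{C_0}\Gr_\cT$ be the reduced closure of its graph. It is an integral scheme, and $C_\mu\to C_1$ is separated, birational and of finite type.

Let $Y$ be the normalization of the curve $C_{0,k}$ in $C^\circ_{1,k}$, and fix $w\in Y(k)$ above $x$. Let $x_1\in C_1(k)$ be the image of $w$. By the N\'eron mapping property, the homomorphism $\Nm\circ\mu\colon\Res_{Y/C_{0,k}}\bG_m\to\cT_k$ extends over $x$, since its source is smooth with connected fibres. A point $z$ of $Y$, viewed as a divisor, defines a point of the affine Grassmannian of $\Res_{Y/C_{0,k}}\bG_m$. Pushing these forward gives a morphism from a neighbourhood of $w$ in $Y$ to $\Gr_\cT$. It agrees with $\gamma_\mu$ away from $w$, and its value at $w$ is $\Nm(\mu(\varpi_w))$. Thus the point $(x_1,\Nm(\mu(\varpi_w)))$ lies in $C_\mu$.

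The fibre of $C_\mu$ over $x_1$ is of finite type and has countably many $k$-points, so it is finite. Since $C_1$ is normal, Zariski's main theorem shows that $C_\mu\to C_1$ is a local isomorphism at the point just found. Let $R_1$ be the strict henselization of $C_1$ at $x_1$. We obtain an $R_1$-point of $\Gr_\cT$ specializing to $\Nm(\mu(\varpi_w))$. It is given by a loop, because torsors over a power series ring over $R_1$ are trivial. By \eqref{kottwitz} these specializations exhaust $T(K_x)/\cT(\cO_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
An fppf covering of an algebraically closed field has a section, so (a) implies (b). By Lemma \ref{classgroup} and Proposition \ref{points}, (b) implies (c).

Assume (c). Represent a given point of $\Bun_\cG$ by a torsor on $C_s$, where $s$ has values in an uncountable field $k$. By the same two results every torsor on $C_s$ is trivial on $U_s$. We have to show that our point is good. If $S$ is the spectrum of a field, Lemma \ref{good} allows us to replace it by $\Spec k$, and Proposition \ref{key} applies.

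Let $\cG$ be standard along $D$. By Lemma \ref{good} we may replace $S$ by the spectrum of its strict henselization $R$ at $s$, and we may replace $R$ by finite free local $R$-algebras. The point $s$ lifts to any such algebra. Base changing to the local rings of $D$ at its closed points, we may assume that $D$ contains a section through each $x\in D_s$. These sections are disjoint Cartier divisors, because $C$ is smooth along $D$. We replace $D$ by their sum. This divisor is still ample, the open set $U$ can only grow, and $U_s$ does not change.

The section through $x$ defines a local homomorphism $R_0\to R$, where $R_0$ is as in Lemma \ref{components}. The completion of $(C,\cG)$ along this section is that of the base change of $(C_0,\cG_0)$. We replace $R$ by $R\otimes_{R_0}R_1$, for each $x$ in turn. Then there is a countable set $\Lambda$ of loops over $S$, with set of values $\Lambda_s$, such that
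$$\cG(F)=\cG(F)^+\cdot\Lambda_s\cdot\cG(O).$$
Lemma \ref{param} applies, and the values of words are dense in $\cG(F)^+$. So the products of words with elements of $\Lambda$ form a full system of loops. Proposition \ref{key} now shows that our point is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semisimple}]
If $G$ is semisimple, then $\Prym(G)$ and $Z$ are trivial. The groups $\Phi_y$ have finite exponent, and they are finite for $y\notin\Sigma$. So condition (c) of Theorem \ref{reductive} says that all $\Phi_y$ are finite.
\end{proof}

\begin{remark}
Section \ref{sec:prel} does not use that $G$ is reductive. So if $S$ is the spectrum of a field, conditions (a) and (b) of Theorem \ref{reductive} are equivalent for every smooth affine group scheme over $C$.
\end{remark}

\begin{remark}\label{conic}
Theorems \ref{semisimple} and \ref{reductive} are false without a hypothesis along $D$. Obstructions caused by a divisor passing through a node were found in \cite{BF2}. Here is an example in which such an obstruction survives every flat base change.

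Let $S=\Spec\bC[[a,b]]$, let $C\subset\bP^2_S$ be the conic $uv=abw^2$, and let $\cG=\PGL_2$. Let $D$ be cut out by $u+v=(a+b)w$. It is the union of the sections $x_1=(a:b:1)$ and $x_2=(b:a:1)$. All $\Phi_y$ are finite. Let $\cL$ be the line bundle of the section $(1:0:0)$.

Suppose that $\bP(\cO\oplus\cL)$ becomes trivial on $U$ after an fppf base change. As $S$ is henselian, we can refine this base change by the spectrum of a normal local domain which is finite and surjective over $S$. Let $S'$ be its punctured spectrum. Then $\cL|_{U_{S'}}$ is the square of a line bundle $\cM$. The scheme $S'$ is regular and $C_{S'}\to S'$ is smooth along $D$. So $\cM$ extends to $C_{S'}$, and $\cL\cong\cM^{\otimes2}(m_1x_1+m_2x_2)$ for integers $m_1,m_2$.

At a point with $b=0\neq a$, the degree on the line $v=0$ shows that $m_1$ is odd. At a point with $a=0\neq b$, the degree on the line $u=0$ shows that $m_1$ is even. This is a contradiction. Weil restriction along the double covering $(u+v-(a+b)w:w)\colon C\to\bP^1_S$ gives a counterexample in which the curve is smooth and $D$ is a section.
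\end{remark}

\section{Uniformization in the \'etale topology}

Lemma \ref{tangent} shows that loops over smooth schemes reach all tangent directions in $\fg^+$. The next lemma shows that in the directions of $\fq$ they cannot have poles.

\begin{lemma}\label{MC}
Let $G_0$ be a reductive group over an algebraically closed field $k$, and put $\fq_0:=\fg_0/\fg_0^+$. Let $B$ be an integral $k$-algebra with a $k$-derivation $\partial$, extended coefficientwise to $B((t))$. For every $g\in G_0(B((t)))$, the image of $g^{-1}\partial g$ in $\fq_0\otimes B((t))$ lies in $\fq_0\otimes B[[t]]$.
\end{lemma}
\begin{proof}
We may replace $B$ by its field of fractions. Since $G_0$ acts trivially on $\fq_0$, the image of $g^{-1}\partial g$ is additive in $g$. By Lemma \ref{plus} it suffices to treat elements of $N^\pm$, for which the image is zero, and elements $\mu(u)$ of a maximal torus. In the second case $g^{-1}\partial g=d\mu(1)\otimes\partial u/u$, and $\partial u/u\in B[[t]]$ because $\partial t=0$.
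\end{proof}

\begin{proof}[Proof of Theorem \ref{etale}]
Note that $C$ is smooth along $D$, because $D$ is \'etale over $S$.

Assume the vanishing condition. Represent a point of $\Bun_\cG$ by a torsor on $C_s$ with $k$ uncountable, and replace $S$ by its strict henselization at $s$. Then $D$ is a disjoint union of sections and $\cG_A$ is split. Let $\mu$ run through the cocharacters of a split maximal torus of $\cG_A$. By Lemma \ref{plus}, the products of words with the loops $\mu(f)$ form a full system of loops.

Let $\cK$ be the kernel of $\Lie(\cG)|_{C_s}\to\cQ$. Then $\cK\otimes F=\fg^+$ surjects onto $H^1(C_s,\cK)$, and by assumption this group surjects onto $H^1(C_s,\Lie(\cG))$. So Lemma \ref{tangent} gives a word for which $V_s\to\Bun_{\cG,s}$ is smooth at a point above the trivial torsor.

In particular all $k$-points of $\Bun_{\cG,s}$ in a neighbourhood of the trivial torsor are trivial on $U_s$. Apply this to the family $\cP_\mu$ of Section \ref{sec:fibre} near a point of the diagonal. It shows that every $c_\mu$ is constant on a non-empty open set. By Lemmas \ref{classgroup} and \ref{constant} all torsors on $C_s$ are trivial on $U_s$. By Proposition \ref{key} (2) our point is very good.

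Conversely assume that \'etale uniformization holds. This property is stable under base change, so we may assume that $S=\Spec k$. Choose a smooth $U$-trivial morphism $V\to\Bun_\cG$ and a point $v\in V(k)$ mapping to the trivial torsor. Passing to a connected affine \'etale neighbourhood of $v$, we may assume that the morphism is given by a loop $\sigma$. We have $\sigma(v)\in\cG(U)\cG(O)$, so after changing the two trivializations we may assume that $\sigma(v)=1$.

Every tangent vector at $v$ extends to a derivation of the integral ring $\cO(V)$. The group $\cG$ is constant over each factor $k[[t]]$ of $O$. So by Lemma \ref{MC} the image of $d\sigma$ in $\cQ\otimes F$ lies in $\cQ\otimes O$. Therefore the composition
$$T_vV\to H^1(C,\Lie(\cG))\to H^1(X,\cQ)$$
is zero. Both maps are surjective, so $H^1(X,\cQ)=0$.
\end{proof}

\begin{corollary}\label{genus}
In the situation of Theorem \ref{etale}, assume that the geometric fibres of $C$ are smooth and connected of genus $g\geq2$. Then \'etale uniformization holds if and only if, for every geometric point $s$, the group $G$ is semisimple and the order of $\pi_1(G)$ is invertible in $k$.
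\end{corollary}
\begin{proof}
The condition on $G$ says that $\pi_1(G)\otimes k=0$. By Lemma \ref{plus} this means that $\cQ=0$. By Riemann--Roch it therefore suffices to show that $\deg\cQ\leq0$.

Fix an isomorphism $G_L\cong G_0\times_kL$, so that $\fq\otimes_KL=\fq_0\otimes_kL$. Let $z\in Y(k)$ lie above $y\in X(k)$, and let $t$ be a uniformizer at $z$. For $\xi\in\Lie(\cG)\otimes\cO_y$ the element $1+\epsilon\xi$ lifts to $\cG(\cO_y[[\epsilon]])$, because $\cG$ is smooth. Apply Lemma \ref{MC} to this lift, with $B=k[[\epsilon]]$ and $\partial=d/d\epsilon$, and then put $\epsilon=0$. We find that $\xi$ maps into $\fq_0\otimes k[[t]]$. So the pull-back of $\cQ$ to $Y$ is a subsheaf of full rank of $\fq_0\otimes\cO_Y$, and $\deg\cQ\leq0$.
\end{proof}

\begin{remark}
The bound on the genus is needed. By Theorem \ref{etale}, \'etale uniformization holds for all constant reductive groups on $\bP^1$. In characteristic different from $2$ it also holds for the norm one torus of a connected \'etale double covering of an elliptic curve, because there $\cQ$ is a non-trivial line bundle of degree $0$.
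\end{remark}

\end{document}
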